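# A sharp correlation inequality for infinitely divisible measures and for Gaussians on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Royen's theorem says that symmetric convex sets are positively correlated under a centered Gaussian measure. We determine what remains true when the Gaussian is replaced by an arbitrary symmetric, infinitely divisible measure $\mu$, or by a Gaussian on a lattice. For all Borel sets $A$ and $B$,
$$\mu(A)\mu(B)\le \mu\big((A-A)\cap(B-B)\big)\sqrt{\mu(A+B)\,\mu(A-B)}.$$
For symmetric convex sets this gives $\mu(2(K\cap L))\ge\mu(K)\mu(L)$ in every dimension, and the factor 2 is best possible. The inequality contains that of Regev and Stephens-Davidowitz, and a variant contains the second Griffiths inequality. We also prove a correlation inequality for any number of sets and for arbitrary sums of independent random vectors. Its constants depend neither on the dimension nor on the number of sets.

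**Introduction.** A probability measure $\mu$ on $\mathbb R^n$ is symmetric and infinitely divisible when its Fourier transform has the form
$$\hat\mu(\xi)=\exp\Big(-\tfrac12\langle\Sigma\xi,\xi\rangle-\int\big(1-\cos\langle\xi,x\rangle\big)\,d\nu(x)\Big),$$
where $\Sigma$ is positive semidefinite and $\nu$ is a Lévy measure. These are the laws at time one of symmetric Lévy processes. We write $\mu_t$ for the law at time $t$, whose Fourier transform is $\hat\mu^{\,t}$. By a *Gaussian on a lattice* $\Lambda\subset\mathbb R^n$ we mean a probability on $\Lambda$ with weights proportional to $e^{-Q(x)}$, where $Q$ is a positive definite quadratic form.

Write $\mathcal C_n$ for the closed convex sets $K\subset\mathbb R^n$ with $K=-K$. The case $\nu=0$ is governed by the following theorem.

**Theorem** (Royen [Ro]). *If $\mu$ is a centered Gaussian measure on $\mathbb R^n$, then*
$$\mu(K\cap L)\ge\mu(K)\mu(L)\qquad\text{for all }K,L\in\mathcal C_n.\tag{1}$$

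Before Royen's proof, (1) had been obtained by Khatri [Kh] and Šidák [Si] when one of the sets is a slab, and by Pitt [Pi] in the plane. Schechtman, Schlumprecht and Zinn [SSZ] proved it for ellipsoids and for small sets. They also found the general bound
$$\mu(K)\mu(L)\le\mu\big(\sqrt2(K\cap L)\big)\,\mu\big((K+L)/\sqrt2\big),\tag{2}$$
which is our starting point. Li [Li] showed that inequalities involving such a dilation suffice for many small ball problems. Recently Milman, Nakamura and Tsuji [MNT] proved (2) with both factors $\sqrt2$ removed.

Much less is known for other measures. Koldobsky and Montgomery-Smith [KM] proved correlation inequalities under stable measures for a different class of functions. Eskenazis, Nayar and Tkocz [ENT] carried (1) over to several families of Gaussian mixtures, including the symmetric stable measures. Their argument applies Royen's theorem conditionally, so it gives nothing for a process with jumps of a fixed size. On lattices there is a result for cosets.

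**Theorem** (Regev and Stephens-Davidowitz [RS]). *Let $\rho(A)=\sum_{x\in A}e^{-Q(x)}$. For every lattice $\Lambda$ and all $x,y\in\mathbb R^n$,*
$$\rho(\Lambda+x)\rho(\Lambda+y)\le\rho(\Lambda)\sqrt{\rho(\Lambda+x+y)\,\rho(\Lambda+x-y)}.\tag{3}$$

They deduced that sublattices are positively correlated. Price [Pr] transferred (3) to random walks on abelian groups.

In Section 1 we show that one inequality, of the shape of both (2) and (3), holds for all symmetric infinitely divisible measures, all Gaussians on lattices and all Borel sets (Theorem 3). It yields (1) with $K\cap L$ dilated by 2 (Corollary 4). Proposition 5 shows that no smaller factor will do, so (1) itself is false in this generality. In particular we do not recover Royen's theorem, which is stronger for Gaussian measures and convex sets. Corollary 6 is the corresponding statement for ferromagnets.

An inequality with a dilation deteriorates when it is iterated. In Section 2 we therefore treat any number of sets at once (Theorem 7). The price is a fixed change of time. This result comes from Theorem 8, which concerns sums of independent vectors with completely arbitrary laws.

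We will use the following conventions. If $A$ and $B$ are Borel, then $A\pm B$ is analytic, hence measurable for the completion of any Borel probability. By inner regularity it is enough to prove each of our inequalities for compact sets.

The inequalities also *pass to weak limits*. Indeed, let $A^\varepsilon$ be the closed $\varepsilon$-neighborhood of a compact set $A$. If $\lambda_k\to\lambda$ weakly, then $\liminf\lambda_k(A^\varepsilon)\ge\lambda(A)$, and $\limsup\lambda_k(F)\le\lambda(F)$ for closed $F$. So one applies the inequality to the enlarged sets, lets $k\to\infty$, and then uses that $A^\varepsilon\pm B^\varepsilon$ decreases to $A\pm B$ as $\varepsilon\downarrow0$.

The proof of (2) rests on the Prékopa–Leindler theorem, which is not available for our measures. Its place will be taken by an elementary fact about common neighbors in a bipartite graph. Part (ii) is a weighted form of the Caro–Wei argument for Turán's theorem (see [AS]).

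**Lemma.** *Let $\alpha$ and $\beta$ be probabilities on Euclidean spaces $V$ and $W$, and let $G\subset V\times W$ be closed. Put $d(v)=\beta\{w:(v,w)\in G\}$ and*
$$G_1=\{(v,v'):\ (v,w),(v',w)\in G\text{ for some }w\},$$
$$G_2=\{(w,w'):\ (v,w),(v,w')\in G\text{ for some }v\}.$$
*Then*

(i) $\ (\alpha\otimes\beta)(G)^2\le(\alpha\otimes\alpha)(G_1)\cdot(\beta\otimes\beta)(G_2)$;

(ii) $\ \big(\int\sqrt d\,d\alpha\big)^2\le(\alpha\otimes\alpha)(G_1)$.

**Proof.** The sets $G_1$ and $G_2$ are $\sigma$-compact. Put
$$e(w)=\alpha\{v:(v,w)\in G\},\qquad c(v)=\alpha\{v':(v,v')\in G_1\}.$$
Integrals over $G$ will be taken with respect to $\alpha\otimes\beta$. Both $d(v)$ and $e(w)$ are positive almost everywhere on $G$, and $c(v)\ge e(w)$ whenever $(v,w)\in G$. Hence
$$(\alpha\otimes\alpha)(G_1)=\int c\,d\alpha\ \ge\int_G\frac{c(v)}{d(v)}\ \ge\int_G\frac{e(w)}{d(v)}.$$
In the same way $(\beta\otimes\beta)(G_2)\ge\int_G d/e$, and (i) follows from the Cauchy–Schwarz inequality. That inequality also gives
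$$\Big(\int\sqrt d\,d\alpha\Big)^2=\Big(\int_G d^{-1/2}\Big)^2\le\int_G\frac ed\cdot\int_G\frac1e .$$
The last integral is at most 1, which proves (ii). ∎

Here is a first use of the Lemma. Let $\mu$ be symmetric and infinitely divisible, and let $A$ be compact. Take $\alpha=\beta=\mu_{1/2}$ and $G=\{(v,w):v+w\in A\}$. The two members of any pair in $G_1$ or $G_2$ differ by an element of $A-A$, so (i) gives $\mu(A)\le\mu(A-A)$. In particular
$$\mu(x+K)\le\mu(2K)\qquad(x\in\mathbb R^n,\ K\in\mathcal C_n).$$
This is a form of Anderson's inequality [An] that requires no unimodality.

## Section 1. Two sets.

Let $X$ and $Y$ be independent with law $\mu$. If $\mu$ is Gaussian, then $X+Y$ and $X-Y$ are independent, and this is what the proof of (2) exploits. Conditional independence turns out to be enough. We say that $\mu$ *splits* if there is a random probability measure $\alpha$ on $\mathbb R^n$ such that
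$$\text{the law of }(X+Y,\,X-Y)\text{ equals }\mathbb E\,(\alpha\otimes\alpha).$$

**Proposition 1.** *If $\mu$ splits, then for all Borel sets $A,B\subset\mathbb R^n$,*
$$\mu(A)\mu(B)\le\mu\big((A-A)\cap(B-B)\big)\sqrt{\mu(A+B)\,\mu(A-B)}.\tag{4}$$

**Proof.** For compact sets $E$ and $F$ let
$$\Gamma(E,F)=\Big\{(v,w):\ \frac{v+w}2\in E,\ \frac{v-w}2\in F\Big\}.$$
Since $\mu$ splits,
$$\mathbb E\,(\alpha\otimes\alpha)\big(\Gamma(E,F)\big)=\mu(E)\mu(F).\tag{5}$$

Let $A$ and $B$ be compact. Put $C=(A-A)\cap(B-B)$ and $G=\Gamma(A,B)$. The points of $G$ are the pairs $(a+b,a-b)$ with $a\in A$ and $b\in B$.

If $(v,v')\in G_1$, then $v=a+b$ and $v'=a'+b'$ with $a-b=a'-b'$. Therefore
$$\frac{v-v'}2=a-a'=b-b'\in C,\qquad\frac{v+v'}2=a+b'\in A+B.$$
If $(w,w')\in G_2$, then $w=a-b$ and $w'=a'-b'$ with $a+b=a'+b'$. Therefore
$$\frac{w-w'}2=a-a'=b'-b\in C,\qquad\frac{w+w'}2=a-b'\in A-B.$$
Thus $G_1\subset\Gamma(A+B,C)$ and $G_2\subset\Gamma(A-B,C)$.

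Apply part (i) of the Lemma to each realization of $\alpha$, with $\beta=\alpha$. Together with the Cauchy–Schwarz inequality and (5), this gives
$$\begin{aligned}
\mu(A)\mu(B)&=\mathbb E\,(\alpha\otimes\alpha)(G)\le\mathbb E\sqrt{(\alpha\otimes\alpha)(G_1)\,(\alpha\otimes\alpha)(G_2)}\\
&\le\sqrt{\mu(A+B)\mu(C)}\,\sqrt{\mu(A-B)\mu(C)}.\qquad\blacksquare
\end{aligned}$$

We next exhibit measures that split. The argument for (a) is akin to the switching of currents in [GHS]. In (b) we combine the decomposition into cosets from [RS] with Ginibre's duplicated variables [Gi].

**Proposition 2.** *The following measures split:*

(a) *every symmetric compound Poisson measure;*

(b) *every probability on a lattice $\Lambda$ whose weights are proportional to*
$$\exp\Big(-Q(x)+\sum_{k=1}^rJ_k\cos\langle\xi_k,x\rangle\Big),$$
*where $Q$ is positive definite, $J_k\ge0$ and $\xi_k\in\mathbb R^n$.*

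**Proof.** (a) Let $\mu$ be the law of the sum of a Poisson($\lambda$) number of independent copies of a symmetric vector $Z$. Take a Poisson($2\lambda$) variable $N$, copies $Z_j$ of $Z$, and uniform random signs $\varepsilon_j,\varepsilon_j'$, all independent. Put
$$X=\sum_{j\le N,\ \varepsilon_j=\varepsilon'_j}\varepsilon_jZ_j,\qquad Y=\sum_{j\le N,\ \varepsilon_j\ne\varepsilon'_j}\varepsilon_jZ_j.$$
The vector $\varepsilon_jZ_j$ has the law of $Z$ and is independent of $\varepsilon_j\varepsilon_j'$. By Poisson thinning, $X$ and $Y$ are independent with law $\mu$. On the other hand,
$$X+Y=\sum_{j\le N}\varepsilon_jZ_j,\qquad X-Y=\sum_{j\le N}\varepsilon_j'Z_j.$$
Given $N$ and $(Z_j)$, these two vectors are independent and have the same law.

(b) The map $(x,y)\mapsto(v,w)=(x+y,x-y)$ is a bijection from $\Lambda^2$ onto the union of the sets $M\times M$, where $M$ runs over the cosets of $2\Lambda$ in $\Lambda$. Put $c_k(v)=\cos(\langle\xi_k,v\rangle/2)$. The probability of $(v,w)$ is proportional to
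$$\sum_M1_M(v)1_M(w)\ e^{-Q(v)/2}e^{-Q(w)/2}\prod_ke^{2J_kc_k(v)c_k(w)}.$$
Into each factor of the last product insert the expansion
$$e^{2Jcc'}=e^{-2J}e^{-2Jc}e^{-2Jc'}\sum_{l\ge0}\frac{(2J)^l}{l!}(1+c)^l(1+c')^l.$$
The law of $(v,w)$ becomes a countable sum $\sum_\omega h_\omega(v)h_\omega(w)$, with $h_\omega\ge0$ and not identically zero. Let $s_\omega=\sum_vh_\omega(v)$, and let $\alpha$ equal $h_\omega/s_\omega$ with probability $s_\omega^2$. ∎

**Theorem 3.** *Let $\mu$ be a symmetric infinitely divisible measure on $\mathbb R^n$, or a Gaussian on a lattice. Then (4) holds for all Borel sets $A$ and $B$.*

**Proof.** Gaussians on lattices are covered by Propositions 1 and 2(b). A symmetric infinitely divisible $\mu$ is the weak limit of the symmetric compound Poisson measures with Fourier transforms $\exp\big(k(\hat\mu^{1/k}-1)\big)$. These satisfy (4) by Propositions 1 and 2(a), and (4) passes to weak limits. ∎

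For $K,L\in\mathcal C_n$ we have $K-K=2K$ and $K-L=K+L$. This gives the correlation inequality.

**Corollary 4.** *For $\mu$ as in Theorem 3 and $K,L\in\mathcal C_n$,*
$$\mu(K)\mu(L)\le\mu\big(2(K\cap L)\big)\,\mu(K+L)\le\mu\big(2(K\cap L)\big).$$

The factor 2 cannot be lowered for either set, however much the other set is dilated.

**Proposition 5.** *There are $K,L\in\mathcal C_2$ and a symmetric infinitely divisible measure $\mu$ on $\mathbb R^2$ such that*
$$\mu(aK\cap bL)<\mu(K)\mu(L)\qquad\text{for all }0<a<2\text{ and }b>0.$$
*The same holds for a suitable Gaussian on $\mathbb Z^2$.*

**Proof.** Let $\mu$ be the joint law of two independent copies of a symmetric, integer valued variable $\zeta$. Put $p_k=P(\zeta=k)$, and suppose that $p_0>0$. Take
$$K=\{x:|2x_2-x_1|\le1\},\qquad L=\{x:x_1=0\}.$$
The origin is the only integer point of $aK\cap bL$. So this set has measure $p_0^2$, while $\mu(L)=p_0$. The set $K$ contains $(0,0)$, $\pm(1,0)$ and $\pm(1,1)$, whence
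$$\mu(K)\ge p_0(p_0+2p_1)+2p_1^2\ge p_0+2p_1^2-P(|\zeta|\ge2).$$

It remains to arrange that $2p_1^2>P(|\zeta|\ge2)$. If $\zeta$ is the difference of two independent Poisson variables of mean $\lambda$, the two sides are asymptotic to $2\lambda^2$ and $\lambda^2$ as $\lambda\to0$. If $p_k$ is proportional to $q^{k^2}$, they are asymptotic to $2q^2$ and $2q^4$ as $q\to0$. ∎

**Remark.** Let $\Lambda$ have full rank and let $x,y\in k^{-1}\Lambda$. Theorem 3 for the lattice $k^{-1}\Lambda$, with $A=\Lambda+x$ and $B=\Lambda+y$, is exactly (3). General $x$ and $y$ follow by continuity. For counting measure on an abelian group, the inequality $|A||B|\le|(A-A)\cap(B-B)|\,|A\pm B|$ is a familiar pigeonhole estimate. Theorem 3 says that the geometric mean of these two estimates holds for our measures, with no loss, although they are not translation invariant.

Inequality (4) is inherited by images under surjective group homomorphisms, as one sees by applying it to inverse images. Here is one consequence. For $F\subset\{1,\dots,n\}$ and $\sigma\in\{-1,1\}^n$ write $\sigma_F=\prod_{j\in F}\sigma_j$. Let $AB$ denote the set of coordinatewise products of an element of $A$ with an element of $B$.

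**Corollary 6.** *Let $\kappa$ be the probability on $\{-1,1\}^n$ with weights proportional to $\exp(\sum_FJ_F\sigma_F)$, where all $J_F\ge0$. Then for arbitrary sets $A$ and $B$,*
$$\kappa(A)\kappa(B)\le\kappa(AA\cap BB)\,\kappa(AB).$$

**Proof.** By Propositions 1 and 2(b), inequality (4) holds for the probability on $\mathbb Z^n$ with weights proportional to
$$\exp\Big(-\varepsilon|x|^2+\sum_FJ_F\cos\big(\pi\textstyle\sum_{j\in F}x_j\big)\Big).$$
Its image under $x\mapsto((-1)^{x_j})_j$ tends to $\kappa$ as $\varepsilon\to0$. ∎

For the subgroups $A=\{\sigma_F=1\}$ and $B=\{\sigma_{F'}=1\}$ we obtain $\mathbb E\,\sigma_F\sigma_{F'}\ge\mathbb E\,\sigma_F\,\mathbb E\,\sigma_{F'}$. This is the second Griffiths inequality (see [Gi]).

## Section 2. Many sets.

Applying Corollary 4 repeatedly to $2^k$ sets costs a dilation by $2^k$. For small ball estimates one needs a bound that does not depend on the number of sets, as in the theorem of Khatri and Šidák. We obtain one by shortening the time.

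**Theorem 7.** *Let $\mu$ be symmetric and infinitely divisible on $\mathbb R^n$. For every $m$ and all Borel sets $A_1,\dots,A_m$,*
$$\mu_{1/32}\Big(\bigcap_{i=1}^m(A_i-A_i)\Big)\ge\prod_{i=1}^m\mu(A_i).$$

This is a limiting case of a statement about arbitrary independent summands.

**Theorem 8.** *Let $X_1,\dots,X_N$ be independent random vectors in $\mathbb R^n$, and let $(X_j')$ be an independent copy of $(X_j)$. Let $\delta_1,\dots,\delta_N$ be $\{0,1\}$-valued with mean $1/64$, independent of each other and of these vectors. For every $m$ and all Borel sets $A_1,\dots,A_m$,*
$$P\Big(\sum_j\delta_j(X_j-X_j')\in\bigcap_{i=1}^m(A_i-A_i)\Big)\ge\prod_{i=1}^mP\Big(\sum_jX_j\in A_i\Big).$$

For a single point or subspace, comparisons between a sum with random signs and a lazier sum go back to Kahn, Komlós and Szemerédi [KKS]; see also [TV, Chapter 7]. Those proofs use Fourier analysis.

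Our proof uses part (ii) of the Lemma and an inequality of reverse hypercontractive type, in the spirit of [MOS]. The feature we need is that, with a fixed positive probability, none of the functions is smoothed. For a function $f\ge0$ on a finite probability space put
$$\|f\|=\big(\mathbb Ef^{1/4}\big)^4,\qquad Tf=\tfrac15f+\tfrac45\mathbb Ef.$$

**Proposition 9.** *For every $m$ and all $f_1,\dots,f_m\ge0$,*
$$\frac1{16}\,\mathbb E\prod_if_i^{1/2}+\frac{15}{16}\,\mathbb E\prod_i(Tf_i)^{1/2}\ge\prod_i\|f_i\|^{1/2}.\tag{6}$$

**Proof.** We may assume that $\|f_i\|=1$ for all $i$, so that $g_i=f_i^{1/4}$ has mean one. Let
$$B_i=\{g_i<\tfrac12\},\qquad B=\bigcup_iB_i,\qquad b=P(B).$$
We will discard $B$ from the first term of (6), and compensate by a change of density in the second. Put
$$u=1_{B^c},\qquad v=1+\frac{5\cdot1_B-4b}{15},\qquad w=\frac14-\frac b{20}.$$
Then $0<v\le\frac43$ and $\frac15\le w\le\frac14$. Direct computation gives
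$$\tfrac1{16}\mathbb Eu+\tfrac{15}{16}\mathbb Ev=1,\qquad\tfrac1{16}u+\tfrac3{16}v\equiv w,\qquad\tfrac34\mathbb Ev=1-w.\tag{7}$$
Moreover,
$$\mathbb E\,v\log v\le\mathbb E(v-1)+\mathbb E(v-1)^2=\frac b{15}+\frac{25b-24b^2}{225}\le\frac{8b}{45}.$$

By the first identity in (7), the weights $\frac1{16}u$ and $\frac{15}{16}v$ define a probability on two copies of our space. Jensen's inequality for this probability shows that the logarithm of the left side of (6) is at least
$$\frac12\sum_iI_i-\frac{15}{16}\mathbb E\,v\log v\ \ge\ \frac12\sum_iI_i-\frac b6,$$
where
$$I_i=\tfrac1{16}\mathbb E\big(1_{B^c}\log f_i\big)+\tfrac{15}{16}\mathbb E\big(v\log Tf_i\big).$$
Since $b\le\sum_iP(B_i)$, it suffices to prove that $I_i\ge\frac13P(B_i)$.

Fix $i$ and write $f=f_i$, $g=g_i$. Let $h(t)=t\log t-t+1\ge0$ and $H=\mathbb Eh(g)=\mathbb E\,g\log g$. Jensen's inequality for the density $g$ gives
$$\log\mathbb Ef=\log\mathbb E(g\cdot g^3)\ge3H\ge0.\tag{8}$$
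Outside $B_i$, concavity of the logarithm gives
$$\log Tf\ge\tfrac15\log f+\tfrac45\log\mathbb Ef.$$
On $B_i$ we have $u=0$, and by (8),
$$\log Tf\ge\log\big(\tfrac45\mathbb Ef\big)\ge\tfrac45\log\mathbb Ef-\log\tfrac54.$$
Using (7) and $\frac{15}{16}v\le\frac54$, we obtain
$$I_i\ge4w\,\mathbb E\big(1_{B_i^c}\log g\big)+(1-w)\log\mathbb Ef-\big(\tfrac54\log\tfrac54\big)P(B_i).\tag{9}$$

For $t\ge\frac12$ we have $\log t\ge t-1-2h(t)$. Indeed, the difference vanishes together with its derivative at $t=1$, and its second derivative is $2/t-1/t^2\ge0$. For $0\le t\le\frac12$, monotonicity gives $1-t+2h(t)\ge\frac32-\log2>\frac45$. As $\mathbb E(g-1-2h(g))=-2H$, it follows that
$$\mathbb E\big(1_{B_i^c}\log g\big)\ge-2H+\mathbb E\Big(1_{B_i}\big(1-g+2h(g)\big)\Big)\ge-2H+\tfrac45P(B_i).$$
Inserting this and (8) into (9) yields
$$I_i\ge(3-11w)H+\big(\tfrac{16}5w-\tfrac54\log\tfrac54\big)P(B_i).$$
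The first coefficient is positive. The second exceeds $0.64-0.28>\frac13$. ∎

On a finite product of finite probability spaces, let $T_R$ denote the operator that applies $T$ in each coordinate belonging to the set $R$.

**Corollary 10.** *Let $S$ contain each coordinate independently with probability $1/16$. For all $f_1,\dots,f_m\ge0$ on the product space,*
$$\mathbb E_S\,\mathbb E\prod_i(T_{S^c}f_i)^{1/2}\ge\prod_i\|f_i\|^{1/2}.$$

**Proof.** We use induction on the number $N$ of coordinates, the case $N=0$ being trivial. Fix $x_1,\dots,x_{N-1}$ and $R=\{1,\dots,N-1\}\setminus S$. Average over $x_N$ and over the decision whether $N\in S$. By Proposition 9 the result is at least $\prod_i\|T_Rf_i\|_N^{1/2}$, where $\|\cdot\|_N$ is taken in the last variable only.

The functional $\|\cdot\|_N$ is concave on nonnegative functions, and $T_R$ is an average over the other variables. Hence $\|T_Rf_i\|_N\ge T_R\|f_i\|_N$. Now apply the induction hypothesis to the functions $\|f_i\|_N$. ∎

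For the indicator of a set $\mathcal A$ we have $\|1_{\mathcal A}\|=P(\mathcal A)^4$. The next proposition removes the exponent 4, at the cost of three quarters of the coordinates.

Let $P$ be a product probability on a finite product space with $N$ coordinates. Let $P(\mathcal A)>0$, and let $\pi=P(\,\cdot\mid\mathcal A)$. For $U\subset\{1,\dots,N\}$, a subscript $U$ will denote restriction to, or the marginal on, the coordinates in $U$. Define
$$f_{\mathcal A,U}(x_U)=\pi_{U^c}\{y:(x_U,y)\in\mathcal A\}.$$

**Proposition 11.** *If $U$ contains each coordinate independently with probability $1/4$, then*
$$\mathbb E_U\log\|f_{\mathcal A,U}\|\ge\log P(\mathcal A).$$

**Proof.** Let $D(\cdot\,\|\,\cdot)$ denote relative entropy. Put $D_U=D(\pi_U\|P_U)$ and $f=f_{\mathcal A,U}$. Under $\pi$, the conditional law of $x_{U^c}$ given $x_U$ is carried by a set of $\pi_{U^c}$-measure $f(x_U)$. Its entropy relative to $\pi_{U^c}$ is therefore at least $-\log f(x_U)$. Averaging over $x_U$ gives
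$$-\int\log f\,d\pi_U\le D(\pi\,\|\,\pi_U\otimes\pi_{U^c})=-\log P(\mathcal A)-D_U-D_{U^c}.$$
By Jensen's inequality, $\log\mathbb Ef^{1/4}\ge\frac14\int\log f\,d\pi_U-D_U$. Combining the two estimates,
$$\log\|f\|\ge\log P(\mathcal A)+D_{U^c}-3D_U.$$

Since $P$ is a product measure, $D_{U\cup U'}\ge D_U+D_{U'}$ for disjoint $U$ and $U'$. Color the coordinates independently and uniformly with four colors, and let $U$ be the first color class. Then $U^c$ is the disjoint union of three sets, each distributed as $U$. Hence $\mathbb ED_{U^c}\ge3\,\mathbb ED_U$. ∎

**Proof of Theorem 8.** The inequality passes to weak limits, so we may assume that each $X_j$ takes finitely many values. Let $P$ be the law of $(X_1,\dots,X_N)$, and put $\mathcal A_i=\{x:\sum_jx_j\in A_i\}$. We may assume that all these sets have positive probability. Let $\pi^i=P(\,\cdot\mid\mathcal A_i)$, and for $S\subset\{1,\dots,N\}$ put
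$$q(S)=\mathrm{Prob}\Big(\sum_{j\in S}(X_j-X_j')\in\bigcap_i(A_i-A_i)\Big).$$

Fix $S\subset U$ and values $x_j$ for $j\in U\setminus S$. Construct independent random points $y^1,\dots,y^m$, with coordinates indexed by $S^c$, as follows. The restriction of $y^i$ to $U^c$ has law $\pi^i_{U^c}$. Independently, for each $j\in U\setminus S$, the coordinate $y^i_j$ equals $x_j$ with probability $\frac15$, and otherwise is a fresh copy of $X_j$.

Let $\beta$ be the joint law of $(y^1,\dots,y^m)$, let $\alpha=P_S$, and let
$$G=\big\{(x_S;\,y^1,\dots,y^m):\ (x_S,y^i)\in\mathcal A_i\text{ for all }i\big\}.$$
The function $d$ of the Lemma is then
$$d(x_S)=\prod_i\big(T_{U\setminus S}f_{\mathcal A_i,U}\big)(x_U).$$
If $(x_S,x_S')\in G_1$, then $\sum_{j\in S}(x_j-x'_j)$ lies in every $A_i-A_i$. Part (ii) of the Lemma thus gives $\sqrt{q(S)}\ge\int\sqrt d\,d\alpha$. Averaging over the fixed values $x_j$, $j\in U\setminus S$, we get
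$$\sqrt{q(S)}\ge\int\prod_i\big(T_{U\setminus S}f_{\mathcal A_i,U}\big)^{1/2}\,dP_U.$$

Now let $U$ contain each index independently with probability $1/4$, and let $S$ retain each element of $U$ independently with probability $1/16$. By Corollary 10,
$$\mathbb E\big(q(S)\mid U\big)\ge\Big(\mathbb E\big(\sqrt{q(S)}\mid U\big)\Big)^2\ge\prod_i\|f_{\mathcal A_i,U}\|.$$
Jensen's inequality and Proposition 11 give
$$\mathbb E\,q(S)\ge\exp\Big(\sum_i\mathbb E_U\log\|f_{\mathcal A_i,U}\|\Big)\ge\prod_iP(\mathcal A_i).$$
This is the assertion, since $S$ has the same law as $\{j:\delta_j=1\}$. ∎

**Proof of Theorem 7.** Apply Theorem 8 to $N$ independent vectors with law $\mu_{1/N}$. Their sum has law $\mu$. The Fourier transform of $\sum_j\delta_j(X_j-X_j')$ is
$$\Big(\frac{63}{64}+\frac1{64}\,\hat\mu^{2/N}\Big)^N,$$
which tends to $\hat\mu^{1/32}$ as $N\to\infty$. Pass to the weak limit. ∎

For convex sets the two theorems take the following form.

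**Corollary 12.** *Let $K_1,\dots,K_m\in\mathcal C_n$ and $K=\bigcap_iK_i$.*

(a) *For every symmetric infinitely divisible $\mu$,*
$$\mu_{1/32}(2K)\ge\prod_i\mu(K_i)\qquad\text{and}\qquad\mu(64K)\ge\prod_i\mu(K_i)^{32}.$$

(b) *Let $\varepsilon_j$ be independent uniform signs. Let $\eta_j$ be independent, symmetric and $\{-1,0,1\}$-valued, with $P(\eta_j\neq0)=1/128$. For all $z_1,\dots,z_N\in\mathbb R^n$,*
$$P\Big(\sum_j\eta_jz_j\in K\Big)\ge\prod_iP\Big(\sum_j\varepsilon_jz_j\in K_i\Big).$$

**Proof.** The first inequality in (a) is Theorem 7. The second follows because a sum of 32 vectors from $2K$ lies in $64K$. For (b), take $X_j=\varepsilon_jz_j$ in Theorem 8, and note that $\delta_j(\varepsilon_j-\varepsilon_j')$ has the law of $2\eta_j$. ∎

Since the dimension plays no role, these estimates apply to processes. For example, every separable, stationary, symmetric infinitely divisible process satisfies
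$$P\Big(\sup_{0\le t\le m}|X_t|\le64\varepsilon\Big)\ge P\Big(\sup_{0\le t\le1}|X_t|\le\varepsilon\Big)^{32m}\qquad(m=1,2,\dots).$$

**Remark.** Unlike the factor 2 of Section 1, the constants of this section have not been optimized. We do not know whether the change of time in Corollary 12(a) can be omitted, that is, whether $\mu(2K)\ge\prod_i\mu(K_i)$ also holds for $m\ge3$.
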